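# An exact relation between the proton radius and the momentum fraction of non-valence components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which nucleon radii are possible when non-valence components carry a momentum fraction $\Delta$. The input is an arbitrary light-front state of three valence quarks and any number of gluons or mesons. For all $0\le\Delta<1$ and all parton masses, we find the exact allowed region of $\Delta$, the isoscalar Dirac radius $R$ and the rms invariant mass $\mathcal M$ of the partons. For massless partons its boundary is $R\mathcal M=\sqrt6\,(1+1.735\,\Delta)$ up to $\Delta=0.341$, and $R\mathcal M=\sqrt{3/2}\,(2+\sqrt\Delta)/\sqrt{1-\Delta}$ beyond. If $\mathcal M$ does not exceed the nucleon mass, the measured radii require $\Delta\le0.29$. We also solve the corresponding maximum entropy problem without a parametrization, and give its radius in closed form to within 3%. These results replace the fitted relation of Han and Chen.

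## 1 Introduction

The muonic hydrogen measurement of the proton charge radius [1] started a long dispute over the size of the proton. Ordinary hydrogen now gives $r_p=0.8406(15)$ fm [2], in agreement with the muonic value, and the puzzle is regarded as solved [3]. It remains to understand how this size is related to the parton content.

Wang and Chen [4] linked the two by the uncertainty principle and the Maximum Entropy Method (MEM). Han and Chen [5] let non-valence components carry a momentum fraction $\Delta$, scanned $0\le\Delta\le0.25$, and fitted
$$r_p=(0.746+0.380\,\Delta+0.944\,\Delta^2)\ \text{fm}.\tag{1}$$
They assumed distributions of the form $Ax^B(1-x)^C$, estimated the position spread from the volume of a sphere, and identified the spread of $x$ with a momentum spread divided by the proton mass. Later applications [6], including the recent Ref. [7], keep the geometric estimate. The radius in that estimate is not derived from a form factor. A lower bound on the form factor radius is known [8], but it uses scattering data and does not involve $\Delta$.

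In this paper we derive the relation between the form factor radius and $\Delta$, and prove that it is optimal. We then apply the MEM with this exact constraint and compare with data and with Ref. [5]. We use the overlap formula [9], the impact parameter representation [10] and Jaynes's principle [11]. At fixed momentum fractions our uncertainty relation is a standard oscillator inequality, of the kind studied in Ref. [12]. To our knowledge, the resulting relations (12), (14) and (18) are new.

## 2 A light-front input with non-valence components

At a low scale, let the proton be a normalized light-front state with $J_z=1/2$. We assume isospin symmetry, pointlike partons, and the following Fock content. Each sector has three valence $u$ or $d$ quarks of mass $m\ge0$. It may also have any number of other partons, with zero baryon number and strangeness. The lightest of these is a gluon, a pion or a neutral scalar, of mass $\mu\ge0$. The wave functions are arbitrary.

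Parton $j$ has momentum fraction $x_j$ and transverse momentum $\mathbf k_j$, with $\sum x_j=1$ and $\sum\mathbf k_j=0$. The index $i=1,2,3$ labels the valence quarks. Put
$$y=1-x_1-x_2-x_3,\qquad \Delta=\langle y\rangle .$$
Then $q=u_v+d_v$ obeys the sum rules of Ref. [5],
$$\int_0^1q\,dx=3,\qquad\int_0^1xq\,dx=1-\Delta.\tag{2}$$
Let $P$ be the joint distribution of $(x_1,x_2,x_3)$, which is symmetric. Its *bare* part is a density on the triangle $y=0$. Its *dressed* part is a density on $\Omega=\{x_i>0,\ y>0\}$.

The Dirac form factor is [9,10]
$$F_1(\mathbf Q^2)=\Big\langle\sum_je_j\,e^{i\mathbf Q\cdot\mathbf b_j}\Big\rangle,\qquad \mathbf b_j=\mathrm i\sum_l(\delta_{jl}-x_l)\frac{\partial}{\partial\mathbf k_l}.$$
Hence $r_1^2=-6F_1'(0)=\frac32\langle\sum_je_j\mathbf b_j^2\rangle$. The charges of a parton and of its isospin mirror add up to its baryon number. The sum of the proton and neutron Dirac radii is therefore
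$$R^2\equiv r_{1p}^2+r_{1n}^2=\tfrac12\langle B\rangle,\qquad B=\sum_{i=1}^3\mathbf b_i^2.\tag{3}$$

Light sea pairs, treated as distinct from the valence quarks, may be included if the sea quarks and antiquarks have the same flavor-summed $\langle\mathbf b^2\rangle$. They then cancel in Eq. (3), even when $\bar u\ne\bar d$. Some condition on the sea is necessary, since a distant antiquark can lower the form factor slope without limit.

The Sachs radii, nucleon mass $M$ and anomalous moments give
$$r_p^2=R^2-r_n^2+\frac{3(\kappa_p+\kappa_n)}{2M^2}=R^2+0.1075(17)\ \text{fm}^2.\tag{4}$$
Here $r_n^2=-0.1155(17)$ fm², $\kappa_p+\kappa_n=-0.1202$ and $M=0.9389$ GeV [13]. With $r_p=0.84075(64)$ fm [14], the measured value is $R=0.774(1)$ fm.

The momentum scale is set by the mean squared invariant mass of the partons, assumed finite:
$$\mathcal M^2=\Big\langle\sum_j\frac{\mathbf k_j^2+m_j^2}{x_j}\Big\rangle .$$
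Such a scale is needed, because a transverse dilation changes $R$ and leaves $P$ unchanged.

Group the non-valence partons into a cluster with $x_4=y$ and $\mathbf k_4=-\mathbf k_1-\mathbf k_2-\mathbf k_3$. They contribute $(\mathbf k_4^2+M_4^2)/y$, where the cluster mass satisfies $M_4\ge\mu$. Thus
$$\mathcal M^2\ge\langle K\rangle+W,\qquad K=\sum_{l=1}^4\frac{\mathbf k_l^2}{x_l},\qquad W=\Big\langle\sum_i\frac{m^2}{x_i}+\frac{\mu^2}{y}\Big\rangle.\tag{5}$$
The cluster terms are omitted in the bare sector. Equality holds when the cluster is one parton of mass $\mu$.

## 3 The uncertainty relation and the Maximum Entropy Method

### 3.1 The exact uncertainty relation

Define the $3\times3$ matrix $A$ and the function $T$ by
$$A_{ij}=\frac{\delta_{ij}}{x_i}-1,\qquad T(x)=\operatorname{tr}\sqrt A .$$

**Proposition.** *Every state satisfies*
$$\mathcal M^2\ge W+\frac{\langle T\rangle^2}{2R^2}.\tag{6}$$
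*Conversely, let $P$ be any symmetric distribution with finite $W$ and $\langle T\rangle$. Every pair $(R,\mathcal M)$ satisfying Eq. (6) is realized by a state with distribution $P$.*

*Proof.* Fix the momentum fractions and put $\mathbf p_l=\mathbf k_l/\sqrt{x_l}$. Each Cartesian component of $(\mathbf p_l)$ lies in the hyperplane orthogonal to $(\sqrt{x_l})$, and $K=\sum\mathbf p_l^2$.

The operator $\mathbf b_i$ generates shifts of $\mathbf k_l$ proportional to $\delta_{il}-x_l$. These leave the relative momenta inside the cluster unchanged. Hence $\mathbf b_i=\mathrm i\,a_i\cdot\nabla_{\mathbf p}$, with
$$(a_i)_l=\frac{\delta_{il}-x_l}{\sqrt{x_l}},\qquad a_i\cdot a_j=A_{ij}.$$
Since $\det A=y/(x_1x_2x_3)$, the rank of $A$ is 3 in dressed sectors and 2 in the bare sector. In both cases the $a_i$ span the hyperplane.

Choose an orthonormal basis of the hyperplane that diagonalizes $\sum_ia_ia_i^{\mathsf T}$. Its eigenvalues $\omega_a^2$ are the nonzero eigenvalues of $A$. In this basis
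$$B=-\sum_a\omega_a^2\nabla_a^2,\qquad K=\sum_a\mathbf p_a^2 .$$
For $\alpha>0$, the operator $B/\alpha+\alpha K$ is a sum of two-dimensional oscillators, with lowest eigenvalue $2\sum\omega_a=2T$. Average over all remaining variables and sectors, and minimize over $\alpha$. This gives $\langle B\rangle\langle K\rangle\ge\langle T\rangle^2$. Equations (3) and (5) then give Eq. (6).

For the converse, take the cluster to be one parton of mass $\mu$, and use
$$\psi=\sqrt P\ \prod_a\Big(\frac{\alpha}{\pi\omega_a}\Big)^{1/2}\exp\Big(-\frac{\alpha\,\mathbf p_a^2}{2\omega_a}\Big).\tag{7}$$
This function is invariant under quark permutations and under rotations about the $z$ axis. Multiply it by a constant color–spin–isospin tensor that is antisymmetric in the quarks and has the proton's quantum numbers. The SU(6) nucleon tensor serves in the bare sector and with a scalar. With a pion, couple it to total isospin $1/2$. With a gluon, use the color-octet three-quark state of spin and isospin $1/2$.

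The state has $\langle K\rangle=\langle T\rangle/\alpha$ and $\langle B\rangle=\alpha\langle T\rangle$. The choice $\alpha=\langle T\rangle/(\mathcal M^2-W)$ gives equality in Eq. (6).

Finally, multiply $\psi$ by $\exp(\mathrm i\gamma\sum_i\mathbf k_i^2)$. This changes no momentum distribution. Since $\psi$ is real, it increases $\langle B\rangle$ by
$$4\gamma^2\Big\langle\sum_{i=1}^3\Big(\mathbf k_i-\sum_{j=1}^3x_j\mathbf k_j\Big)^2\Big\rangle .$$
The average is positive and is bounded by a multiple of $\langle K\rangle$. Every larger $R$ is therefore reached at the same $P$ and $\mathcal M$. ∎

### 3.2 Bounds on $T$

Put $z_i=x_i/(1-y)$, so that $\sum z_i=1$, and let $f(\xi,t)=(y+\xi t^2)/(1+\xi t^2)$. The rank-one determinant formula gives
$$\det(1+A/t^2)=\prod_i\Big(1+\frac1{x_it^2}\Big)\ \sum_iz_if(x_i,t).$$
Take the logarithm and use $\int_0^\infty\ln(1+\omega^2/t^2)\,dt=\pi\omega$. Then
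$$T=\sum_ix_i^{-1/2}+\frac1\pi\int_0^\infty\ln\Big[\sum_iz_if(x_i,t)\Big]dt .$$
The logarithm is concave, and $f$ is concave in $\xi$. Jensen's inequality gives
$$\sum_iz_i\ln f(x_i,t)\le\ln\sum_iz_if(x_i,t)\le\ln f\Big(\sum_iz_ix_i,\,t\Big).$$
Also $\int_0^\infty\ln f(\xi,t)\,dt=-\pi(1-\sqrt y)/\sqrt\xi$. It follows that
$$\frac{\sum z_i^{-1/2}-(1-\sqrt y)\sum z_i^{1/2}}{\sqrt{1-y}}\ \le\ T\ \le\ \frac{\sum z_i^{-1/2}-(1-\sqrt y)\big(\sum z_i^2\big)^{-1/2}}{\sqrt{1-y}}.\tag{8}$$

Now $\sum z_i^{-1/2}\ge3\sqrt3$ and $\sum z_i^{1/2}\le\sqrt3$, so
$$T\ge\sqrt3\,g(y),\qquad g(y)=\frac{2+\sqrt y}{\sqrt{1-y}}.\tag{9}$$
Equality holds at $z_i=1/3$, where the two sides of Eq. (8) coincide.

The left side of Eq. (8) also equals $\sum x_i^{-1/2}-\sum x_i^{1/2}/(1+\sqrt y)$, which is at least $\sum(1-x_i)/\sqrt{x_i}$. Equation (6) therefore implies a bound in terms of the ordinary valence distributions:
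$$\sqrt2\,R\,\mathcal M\ \ge\ \int_0^1\frac{1-x}{\sqrt x}\,[u_v(x)+d_v(x)]\,dx.\tag{10}$$

### 3.3 The entropy

For the MEM we take massless partons and densities $P$ on $\Omega$, with
$$S=-\int_\Omega P\ln P\,d^3x.\tag{11}$$
We use the joint entropy because momentum conservation, and $T$, involve all three fractions together. By the Proposition, the densities compatible with given $(\Delta,R,\mathcal M)$ are exactly the symmetric ones with $\langle y\rangle=\Delta$ and $\langle T\rangle\le\sqrt2R\mathcal M$.

## 4 Results and Discussion

### 4.1 The radius and the non-valence fraction

Let $h(y)=[g(y)-2]/y$.

**Theorem 1.** *For $0<\Delta<1$, every state satisfies*
$$\boxed{\ \mathcal M^2\ \ge\ \min_{\Delta\le\eta<1}\left\{\frac{3\,[2+\Delta h(\eta)]^2}{2R^2}+9m^2\Big(1+\frac{\Delta}{1-\eta}\Big)+\frac{\Delta\mu^2}{\eta^2}\right\}\ }\tag{12}$$
*For $\Delta=0$ the right side is $6/R^2+9m^2$. Every triple $(\Delta,R,\mathcal M)$ that satisfies the strict inequality is realized by a state.*

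*Proof.* Write
$$h(y)=\frac{2\,[(1-y)^{-1/2}-1]}{y}+\frac1{\sqrt{y(1-y)}} .$$
The first term is a power series with positive coefficients. The second has a strictly convex logarithm. Hence $h$ is strictly convex on $(0,1)$, and it diverges at both ends.

For $\Delta>0$, let $\nu$ be the distribution of $y$ weighted by $y/\Delta$. It is a probability measure on $(0,1)$. Its mean $\eta=\langle y^2\rangle/\Delta$ lies in $[\Delta,1)$, because $\langle y^2\rangle\ge\Delta^2$. Using $\sum1/x_i\ge9/(1-y)$ and Jensen's inequality, we get
$$\begin{aligned}
\langle g\rangle&=2+\Delta\int h\,d\nu\ \ge\ 2+\Delta h(\eta),\\
W&\ge9m^2\Big(1+\Delta\int\frac{d\nu}{1-y}\Big)+\Delta\mu^2\int\frac{d\nu}{y^2}\ \ge\ 9m^2\Big(1+\frac\Delta{1-\eta}\Big)+\frac{\Delta\mu^2}{\eta^2}.
\end{aligned}\tag{13}$$
Equations (6), (9) and (13) give Eq. (12).

For the converse, let $\eta$ be the minimizer. Put probability $1-\Delta/\eta$ at the bare point $x_i=1/3$, and probability $\Delta/\eta$ at the dressed point $x_i=(1-\eta)/3$. Then $\langle y\rangle=\Delta$, and Eqs. (9) and (13) are equalities.

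Replace the two points by narrow symmetric densities, keeping the mean of $y$ in the dressed part equal to $\eta$. This preserves $\Delta$ and changes $\langle T\rangle$ and $W$ arbitrarily little. If Eq. (12) holds strictly, then Eq. (6) holds for sufficiently narrow densities, and the Proposition supplies the state. For $\Delta=0$ the same argument applies with only the bare point. ∎

For massless partons the minimization is explicit. The unique minimum of $h$ is at $\Delta_*=s^2$, where $s\in(0,1)$ solves
$$4+s-6s^2-2s^3=4(1-s^2)^{3/2}.$$
This gives $\Delta_*=0.3409$ and $h(\Delta_*)=3.4693$. Therefore
$$R\ge\sqrt{\frac32}\,\frac{G(\Delta)}{\mathcal M},\qquad
G(\Delta)=\begin{cases}2+h(\Delta_*)\,\Delta,&0\le\Delta\le\Delta_*,\\[2pt] \dfrac{2+\sqrt\Delta}{\sqrt{1-\Delta}},&\Delta_*\le\Delta<1.\end{cases}\tag{14}$$
Masses only increase the right side of Eq. (12), so Eq. (14) holds for all masses. It is optimal for $m=\mu=0$.

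The least radius is thus exactly linear in $\Delta$ over the whole range scanned in Ref. [5]. Below $\Delta_*$, it is approached by mixing a bare proton with a dressed one whose extra parton carries the fixed fraction $\Delta_*$. Only the probability $\Delta/\Delta_*$ of the dressed component changes. Above $\Delta_*$ the bare component is absent.

### 4.2 The maximum entropy radius

Fix $0<\Delta<1$ and $\mathcal M$, and put $\tau=\sqrt2R\mathcal M$. Consider the densities
$$P_{\beta\lambda}=Z^{-1}e^{-\beta T-\lambda y},\qquad\beta\ge0.\tag{15}$$
At $\beta=0$, the mean of $y$ decreases strictly from 1 to 0 as $\lambda$ runs over the real line. So one value $\lambda_0$ gives $\langle y\rangle=\Delta$. Define
$$R_{\rm ME}(\Delta)=\frac{\langle T\rangle_{0\lambda_0}}{\sqrt2\,\mathcal M}.$$

**Theorem 2.** *For each $R$ above the bound (14), a unique compatible density maximizes $S$, and it has the form (15). For $R<R_{\rm ME}$, it has $\beta>0$ and saturates the uncertainty relation, and its entropy increases strictly with $R$. For $R\ge R_{\rm ME}$, it is $P_{0\lambda_0}$.*

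*Proof.* The function
$$L(\beta,\lambda)=\ln\int_\Omega e^{-\beta(T-\tau)-\lambda(y-\Delta)}\,d^3x$$
is convex and continuous for $\beta\ge0$. Take the distribution constructed in Theorem 1, move its bare part slightly into $\Omega$, and shift the dressed part to preserve $\Delta$. This gives a density with $\langle y\rangle=\Delta$ and $\langle T\rangle<\tau$.

For $\beta>0$, the exponent in $L$ has positive mean under that density, so it is positive on a set of positive volume. The exponent is also positive on such a set when $\beta=0$ and $\lambda\ne0$. Thus $L\to\infty$ along every ray from the origin, and $L$ attains a minimum.

The function $T$ is integrable by Eq. (8), so we may differentiate $L$, from the right at $\beta=0$. At the minimum, $P_{\beta\lambda}$ has $\langle y\rangle=\Delta$ and $\langle T\rangle\le\tau$, with equality if $\beta>0$. Its entropy is therefore $L$. For any compatible $P$, positivity of the relative entropy gives
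$$S[P]\le L-\beta\,(\tau-\langle T\rangle_P)\le L,\tag{16}$$
with equality throughout only for $P=P_{\beta\lambda}$.

If $R<R_{\rm ME}$, then $P_{0\lambda_0}$ is not compatible, so $\beta>0$. Equation (16) then shows that every smaller radius has smaller entropy. If $R\ge R_{\rm ME}$, then $P_{0\lambda_0}$ is compatible. It is the unique entropy maximizer under the constraint $\langle y\rangle=\Delta$ alone. ∎

The prescription of Ref. [5] is to saturate the uncertainty relation and maximize the entropy over both the distribution and the radius. With the exact relation and the entropy (11), its unique answer is $R_{\rm ME}(\Delta)$.

To evaluate this radius, note that under $P_{0\lambda_0}$ the variable $y$ has density proportional to $(1-y)^2e^{-\lambda_0y}$. The vector $z$ is independent of $y$ and uniform on its triangle. Each $z_i$ has density $2(1-z)$, so
$$\Big\langle\sum z_i^{-1/2}\Big\rangle=8,\qquad\Big\langle\sum z_i^{1/2}\Big\rangle=\frac85,\qquad\Big\langle\Big(\sum z_i^2\Big)^{-1/2}\Big\rangle\ge\Big\langle\sum z_i^2\Big\rangle^{-1/2}=\sqrt2 .$$
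Let $I_a=\langle y^a(1-y)^{-1/2}\rangle$. In terms of the beta function and Kummer's function,
$$\Delta=\frac{{}_1F_1(2;5;-\lambda_0)}{4\,{}_1F_1(1;4;-\lambda_0)},\qquad I_a=3\,\mathrm B\big(a+1,\tfrac52\big)\,\frac{{}_1F_1(a+1;a+\frac72;-\lambda_0)}{{}_1F_1(1;4;-\lambda_0)}.\tag{17}$$
Averaging Eq. (8) gives
$$R_{\rm ME}(\Delta)=\frac{8I_0-c\,(I_0-I_{1/2})}{\sqrt2\,\mathcal M},\qquad\sqrt2\le c\le\frac85,\tag{18}$$
where $c$ may depend on $\Delta$. The two extreme values of Eq. (18) differ by less than 3% for every $\Delta$.

As $\Delta\to0$, the bounds on $R_{\rm ME}\mathcal M$ tend to 4.53 and 4.66. At $\Delta=1/4$ we have $\lambda_0=0$, $I_0=6/5$ and $I_{1/2}=3\pi/16$, so $6.09<R_{\rm ME}\mathcal M<6.18$. Since $I_0\ge1$, we have $R_{\rm ME}\mathcal M>4.52$ for all $\Delta$.

### 4.3 Comparison with data and earlier estimates

Reference [5] sets its momentum scale by the proton mass. The counterpart here is $\mathcal M=M$. More generally, $\mathcal M\le M$ whenever the squared mass operator is the free one plus an interaction $V$ with $\langle V\rangle\ge0$. In that case Eq. (14) gives
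$$R\ge(0.515+0.893\,\Delta)\ \text{fm}\qquad(\Delta\le\Delta_*).$$
Since $G$ is increasing, the measured radius requires
$$\Delta\le0.290(2).\tag{19}$$
If nothing is assumed about $V$, Eq. (14) gives a lower bound on $\mathcal M$ instead. Table 1 shows both uses.

**Table 1.** Values from Eqs. (4) and (14), compared with the estimates of Ref. [5].

| $\Delta$ | $G(\Delta)$ | Least $r_p$ at $\mathcal M=M$ (fm) | $r_p$ in Ref. [5] (fm) | Least $\mathcal M$ at measured $R$ (GeV) |
|---|---|---|---|---|
| 0 | 2 | 0.610 | 0.745 | 0.624 |
| 0.10 | 2.347 | 0.687 | 0.794 | 0.733 |
| 0.175 | 2.607 | 0.747 | 0.841 | 0.814 |
| 0.25 | 2.867 | 0.808 | 0.901 | 0.895 |
| 0.40 | 3.398 | 0.934 | – | 1.061 |
| 0.50 | 3.828 | 1.039 | – | 1.195 |

The bound is stronger for massless partons when $V$ is homogeneous of degree two in the transverse positions, as for harmonic confinement. An eigenvalue is stationary under transverse dilations of its eigenstate, which gives the virial relation $\mathcal M^2=\langle V\rangle=M^2/2$. Equations (4) and (14) then give $r_p\ge0.798$ fm, whatever the strength or $x$ dependence of $V$. This is about 5% below the measured radius, which allows only $\Delta<0.04$ in such models.

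Three conclusions follow for the estimates of Ref. [5].

First, the radii of Eq. (1) lie in the allowed region, but the accompanying distributions cannot produce them at $\mathcal M=M$. For $\Delta=0.175$, Eq. (11) of Ref. [5] turns the right side of our Eq. (10) into
$$2.75223\,\mathrm B(0.29488,\,2.91502)+3.11320\,\mathrm B(0.50903,\,4.16667)>9.0 .$$
Any state with those distributions has $R>1.33$ fm at $\mathcal M=M$. It can have the measured radius only if $\mathcal M>1.6$ GeV.

Second, maximizing the entropy over the radius gives $R_{\rm ME}>0.95$ fm for every $\Delta$ when $\mathcal M\le M$. Agreement with experiment would need $\mathcal M>1.15$ GeV. At $\mathcal M=M$ and $0<\Delta<0.29$, the measured radius is an active constraint, and the least biased distribution is Eq. (15) with $\beta>0$.

Third, the radius does not determine $\Delta$. By Theorem 1, both $r_p=0.841$ fm and $r_p=0.877$ fm are possible at $\Delta=0.175$ and $\mathcal M=M$. A difference between the two radii therefore does not imply the extra 4.8% component proposed in Ref. [5].

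## 5 Summary

Equation (12) gives the exact allowed region of the isoscalar Dirac radius, the non-valence momentum fraction and the parton invariant mass. It holds for arbitrary wave functions and any number of non-valence partons. Every point strictly inside the region is realized, so no stronger relation holds for this class of states. For massless partons the boundary is Eq. (14). The maximum entropy distribution at each allowed radius is unique, and the radius selected by the MEM is given by Eq. (18).

These results assume the Fock content of Section 2, including its condition on the sea. Optimality refers to states with the kinematic light-front symmetries. A specific Hamiltonian, or full rotational invariance, could exclude further states but cannot weaken the bounds. The limit $\Delta\le0.29$ also assumes $\mathcal M\le M$, which we have not derived from QCD.
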